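\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\epsilon{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M_f(X)}
\newcommand{\orb}{\mathcal O}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[A variational principle under dyadic specification]{A variational principle for topological pressure with one orbit segment per dyadic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous map of a compact metric space. Thompson proved a variational principle for the topological pressure of the level sets of Birkhoff averages when $f$ has specification. We prove it assuming only that one orbit segment can be prescribed on each time interval $[2^k,2^{k+1})$, up to $o(2^k)$ errors and delays. For expansive maps it is enough that any two orbit segments of length $n$ can be joined in time $o(n)$. Both thresholds are sharp. Unlike specification, our hypothesis places no restriction on the simplex of invariant measures. We also show that the subshifts which satisfy the variational principle do not form a Borel set.
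\end{abstract}
\maketitle

\section{Introduction}
Let $f:X\to X$ be a continuous map of a compact metric space $(X,d)$, and let $\varphi,\psi\in C(X)$. We study the Pesin--Pitskel pressure of the level sets
\[
X(\varphi,\alpha)=\Big\{x\in X:\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\varphi(f^ix)=\alpha\Big\}.
\]
Thompson \cite{Th} showed that if $f$ has the specification property, then
\begin{equation}\label{main}
P_{X(\varphi,\alpha)}(\psi)=\sup\Big\{h_\mu+\int\psi\,d\mu:\mu\in\M,\ \int\varphi\,d\mu=\alpha\Big\}.
\end{equation}
Our aim is to find out how much orbit gluing this formula needs. With specification, the number of orbit segments that can be prescribed before time $n$ is proportional to $n$. Our main result (theorem \ref{thm:main}) is that $\log_2n$ segments are enough. We ask only that, given one orbit segment for each interval $[2^k,2^{k+1})$, some point follows them all with errors and delays of density zero. No uniformity is required. We call this \emph{dyadic specification}.

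The entropy case of (\ref{main}) is due to Barreira and Saussol \cite{BS} in the hyperbolic setting, and to Takens and Verbitskiy \cite{TV} under specification; see also \cite{FLP}. Pfister and Sullivan \cite{PS2} weakened the hypothesis to almost specification, and the corresponding results for pressure are in \cite{PC,Ya}. Zhao and Chen \cite{ZC} treated the edit approachable subshifts of \cite{CTY}. Recently, Lin, Tian and Yu \cite{LTY} proved the entropy formula when arbitrarily many segments can be glued with gaps $M(n,\epsilon)$ satisfying $\liminf_nM(n,\epsilon)/n=0$. Each of these gluing hypotheses implies dyadic specification. So does asymptotic average shadowing, under which generic points were constructed in \cite{KLO}. We make no such claim for the approximate product property of \cite{PS1}, or for the thermodynamic hypothesis of Climenhaga \cite{Cl}.

The classical gluing properties force the ergodic measures to be dense in $\M$ (see \cite{PS1,BJK}, and \cite{GK} for the relation with generic points). Dyadic specification does not. In fact, every surjective system embeds in a system with dyadic specification and no new invariant measures (theorem \ref{thm:embed}). Thus we obtain (\ref{main}) even at levels $\alpha$ which are far from the integral of $\varphi$ with respect to every ergodic measure.

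The main application concerns maps for which just \emph{two} orbit segments of length $n$ can be joined, with a gap of at most $g(n)$. Conditions of this kind were studied by Pavlov \cite{Pa} in connection with equilibrium states, and by Gangloff and Hellouin de Menibus \cite{GH} in connection with computability of entropy. We show that for expansive maps, $g(n)=o(n)$ implies (\ref{main}) (theorem \ref{thm:two}). These results are optimal in the following senses.
\begin{itemize}
\item For every non-decreasing $g$ which is not $o(n)$, formula (\ref{main}) fails for some mixing subshift with gaps $g$ (theorem \ref{thm:gap}).
\item The times $2^k$ can be replaced by times $t_k$ with $t_{k+1}\ge2t_k$ if and only if $t_{k+1}/t_k$ is bounded (theorem \ref{thm:times}).
\item Without expansivity, gluing two segments does not suffice, even with gaps independent of $n$ (theorem \ref{thm:nonexp}).
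\end{itemize}
One would like to go further and find a finitary gluing condition which is both necessary and sufficient for (\ref{main}). There is none: the subshifts satisfying (\ref{main}) do not form a Borel set (theorem \ref{thm:borel}).

The upper bound in (\ref{main}) is standard. The last step of our lower bound is a mass distribution argument in the tradition of \cite{TV,PS2,Th}, with the edit distance used as in \cite{CTY,ZC}. Such an argument needs segments which are short compared with the elapsed time, since otherwise the Birkhoff averages oscillate. Dyadic segments are too long for this. The new step, lemma \ref{lem:sub}, shows that the hypothesis improves itself when it is applied to its own output.

Section \ref{sec2} contains the definitions. The main result is stated and proved in \S\ref{sec3}. The application to gluing two segments is in \S\ref{sec4}, and the sharpness results are in \S\ref{sec5}.

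\section{Preliminaries}\label{sec2}
We write $\N=\{0,1,2,\dots\}$, and intervals of times consist of integers. Let $\M$ be the set of $f$-invariant Borel probability measures. We use the notation
\[
S_n\varphi=\sum_{i<n}\varphi\circ f^i,\qquad \delta_{x,n}=\frac1n\sum_{i<n}\delta_{f^ix},\qquad d_n(x,y)=\max_{i<n}d(f^ix,f^iy).
\]
Let $B_n(x,\epsilon)$ be the open $d_n$-ball, and let $\Var(\psi,\epsilon)=\sup\{|\psi(x)-\psi(y)|:d(x,y)\le\epsilon\}$. A set is $(n,\epsilon)$ separated if its points are more than $\epsilon$ apart in $d_n$. We metrise the weak$^*$ topology by the norm $\|\mu\|=\sum_{i\ge1}2^{-i}|\int g_i\,d\mu|$, where $(g_i)$ is dense in the unit ball of $C(X)$. The set of generic points of $\mu$ is $G_\mu=\{x:\delta_{x,n}\to\mu\}$.

\subsection{Definition of the topological pressure}
For $Z\subset X$ and $s\in\R$, let
\[
m(Z,s,\epsilon)=\lim_{N\to\infty}\inf\sum_i\exp\Big(-sn_i+\sup_{B_{n_i}(x_i,\epsilon)}S_{n_i}\psi\Big),
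\]
where the infimum runs over the finite or countable covers of $Z$ by balls $B_{n_i}(x_i,\epsilon)$ with all $n_i\ge N$. Put
\[
P_Z(\psi,\epsilon)=\inf\{s:m(Z,s,\epsilon)=0\},\qquad P_Z(\psi)=\lim_{\epsilon\to0}P_Z(\psi,\epsilon).
\]
The limit exists, and it is monotone in $Z$ \cite{Pe}. The empty set has pressure $-\infty$, which is also our convention for an empty supremum.

\subsection{The dyadic specification property}
Let $u,v$ be finite sequences of points of $X$. Delete some terms from each so that the same number remain, and match the remaining terms in order. The cost of doing so is the number of deleted terms plus the sum of the distances between matched terms. The \emph{edit distance} $E(u,v)$ is the least possible cost. Composing and concatenating matchings gives
\[
E(u,w)\le E(u,v)+E(v,w),\qquad E(uu',vv')\le E(u,v)+E(u',v').
\]
If $u$ and $v$ have the same length and $I$ is an interval of indices, then
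\begin{equation}\label{restrict}
E(u_I,v_I)\le2E(u,v).
\end{equation}
Indeed, in an optimal matching, matched indices differ by at most $E(u,v)/2$. So at most that many matched pairs straddle each end of $I$.

For infinite sequences, write $y\sim y'$ if $E(y_{[0,n)},y'_{[0,n)})=o(n)$. This equivalence relation is the vanishing of the Feldman--Katok pseudometric of \cite{KL}. By uniform continuity, $y\sim y'$ implies $\sum_{i<n}(\varphi(y_i)-\varphi(y_i'))=o(n)$ for each $\varphi\in C(X)$. If $2\le t_{k+1}/t_k\le C$ for all $k$, then summing a geometric series and using (\ref{restrict}) shows that
\begin{equation}\label{blocks}
E\big(y_{[t_k,t_{k+1})},y'_{[t_k,t_{k+1})}\big)=o(t_k)\quad\Longrightarrow\quad y\sim y'.
\end{equation}
Let $\orb(z)=(f^iz)_{i\ge0}$. An \emph{orbit segment} is a finite initial part of some $\orb(z)$. We say that $z$ \emph{traces} $y$ if $\orb(z)\sim y$.

\begin{definition}
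Let $\mathbf t=(t_k)$ be a strictly increasing sequence of times. A \emph{$\mathbf t$-orbit} is a sequence $(y_i)_{i\ge0}$ in $X$ such that $y_i=f(y_{i-1})$ whenever $i\ge1$ is not one of the $t_k$. When $t_k=2^k$ we call it a \emph{dyadic orbit}. The map $f$ has \emph{dyadic specification} if every dyadic orbit is traced by some point.
\end{definition}

\subsection{Comparison with other specification properties}
Asymptotic average shadowing means that whenever $\sum_{i<n}d(fy_i,y_{i+1})=o(n)$, there is $z$ with $\sum_{i<n}d(f^iz,y_i)=o(n)$. This clearly implies dyadic specification, and it follows from almost specification \cite{WOC}. In the subshifts of \cite{CTY,ZC}, each word of length $n$ is within $o(n)$ edits of a family of words that can be concatenated with bounded gaps. Editing each dyadic block gives dyadic specification.

The next proposition covers the non-uniform specification of \cite{LTY}. With $M_\epsilon$ constant, it covers the specification property used in \cite{Th}.

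\begin{proposition}\label{prop:spec}
Suppose that for each $\epsilon>0$ there is a function $M_\epsilon$, with $\liminf_nM_\epsilon(n)/n=0$, which has the following property. For any points $x_1,\dots,x_k$ and lengths $m_1,\dots,m_k$, there are $z\in X$ and times $a_i$ such that $a_1=0$,
\[
d_{m_i}(f^{a_i}z,x_i)\le\epsilon,\qquad 0\le a_{i+1}-a_i-m_i\le\max\{M_\epsilon(m_i),M_\epsilon(m_{i+1})\}.
\]
Then $f$ has dyadic specification.
\end{proposition}

\begin{proof}
For $p\ge1$, choose two solutions $\ell_p,n_p$ of $M_{2^{-p}}(n)\le2^{-p}n$, in such a way that $n_p\ge2^p\ell_p$ and $n_{p+1}\ge2n_p$. Let $y$ be a dyadic orbit and let $z_0$ be any point. To obtain $z_p$, apply the hypothesis with $\epsilon=2^{-p}$. The first segment is that of $z_{p-1}$, with length $n_p$. It is followed by the segments of length $\ell_p$ which start at the points $y_{n_p+j\ell_p}$, for $n_p\le n_p+j\ell_p<n_{p+1}$. The points $z_p$ converge to a point $z$ with $d_{n_{p+1}}(z,z_p)\le2^{-p}$.

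Let $n_p<n\le n_{p+1}$. On $[n_p,n)$, the prescribed segments agree with $y$, except for at most $1+\log_2(n/n_p)$ of them which contain a power of $2$. These have total length at most $2^{1-p}n$. The orbit of $z$ follows the prescribed segments within $2^{1-p}$, with a total delay of at most $2^{-p}n$. Hence
\[
E\big(\orb(z)_{[n_p,n)},y_{[n_p,n)}\big)\le8\cdot2^{-p}n.
\]
Since $n_{p+1}\ge2n_p$, summing these estimates gives $\orb(z)\sim y$.
\end{proof}

\section{Results}\label{sec3}

\begin{theorem}\label{thm:main}
Let $f$ be a continuous map of a compact metric space with dyadic specification, and let $\psi\in C(X)$. Then for every $\mu\in\M$,
\[
P_{G_\mu}(\psi)=h_\mu+\int\psi\,d\mu.
\]
For every continuous $\varphi:X\to\R^D$ and every $\alpha\in\R^D$,
\[
P_{X(\varphi,\alpha)}(\psi)=\sup\Big\{h_\mu+\int\psi\,d\mu:\mu\in\M,\ \int\varphi\,d\mu=\alpha\Big\}.
\]
\end{theorem}

We do not assume expansivity, surjectivity or finite entropy. For a compact convex set $K\subset\M$, let $X_K$ be the set of $x$ such that all limit points of $\delta_{x,n}$ lie in $K$. Both $G_\mu$ and $X(\varphi,\alpha)$ have this form, and $G_\mu\subset X_K$ when $\mu\in K$. So it suffices to prove
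\begin{equation}\label{two}
P_{X_K}(\psi)\le\sup_{\mu\in K}\Big(h_\mu+\int\psi\,d\mu\Big)\qquad\text{and}\qquad P_{G_\mu}(\psi)\ge h_\mu+\int\psi\,d\mu.
\end{equation}

\subsection{Upper bound on $P_{X_K}(\psi)$}\label{upper}
This bound holds for every continuous map (compare \cite{PS2,PC}). We recall the argument. We may assume that $K\ne\emptyset$ and that the supremum in (\ref{two}) is finite. Let $s$ be larger than the supremum, and fix $\epsilon>0$.

We claim that there is $\delta>0$ such that, for all large $n$, every $(n,\epsilon)$ separated subset $R$ of $Z_n=\{x:\operatorname{dist}(\delta_{x,n},K)\le\delta\}$ satisfies
\[
\sum_{x\in R}e^{S_n\psi(x)}\le e^{ns}.
\]
If not, there are sets $R_j$ which violate this with $n_j\to\infty$ and $\delta_j\to0$. Let $\mu_j$ be the average of the measures $\delta_{x,n_j}$, $x\in R_j$, with weights proportional to $e^{S_{n_j}\psi(x)}$. A limit point $\mu$ of the $\mu_j$ lies in $K$ by convexity. The second half of the proof of \cite[Theorem 9.10]{Wa} gives $h_\mu+\int\psi\,d\mu\ge s$, a contradiction.

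Choose a maximal $(n,\epsilon)$ separated subset $R_n$ of $Z_n$. For each $N$, the balls $B_n(x,2\epsilon)$ with $n\ge N$ and $x\in R_n$ cover $X_K$. Summing a geometric series gives $P_{X_K}(\psi,2\epsilon)\le s+\Var(\psi,2\epsilon)$. Letting $\epsilon\to0$ proves the first inequality in (\ref{two}).

\subsection{Subdividing the blocks}
Near a time $t_k$, a tracing orbit contains a true orbit segment which resembles two prescribed segments in succession. We can use that segment as one of the prescribed segments in a new application of the hypothesis. Repeating this gives the following lemma.

\begin{lemma}\label{lem:sub}
Suppose that $t_{k+1}/t_k$ is bounded and that every $\mathbf t$-orbit is traced. Then there is a sequence $\mathbf s=(s_i)$ with
\[
s_0=0,\qquad s_{i+1}-s_i\to\infty,\qquad s_{i+1}/s_i\to1,
\]
such that every $\mathbf s$-orbit is traced.
\end{lemma}

\begin{proof}
If $\mathbf t'$ is a subsequence of $\mathbf t$, then every $\mathbf t'$-orbit is a $\mathbf t$-orbit. We may therefore assume that $2\le t_{k+1}/t_k\le C$ for some integer $C$. Put $b_k=t_{k+1}-t_k$, so that $t_k\le b_k\le t_{k+1}$.

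For a finite sequence $u$, let $\Delta(u)$ be the infimum of $E(u,v)$ over the orbit segments $v$ of the same length. Let $\omega_m(k)$ be the supremum of $\Delta(u)$ over all concatenations $u$ of $m$ orbit segments of length $b_k$. We claim that for each fixed $m$,
\begin{equation}\label{omega}
\omega_m(k)=o(t_k)\qquad(k\to\infty).
\end{equation}
We have $\omega_1=0$. For $m\ge2$, approximating the last $m-1$ segments by a single one gives
\[
\omega_m(k)\le\omega_{m-1}(k)+\sup\Delta(uv),
\]
where $u$ and $v$ range over the orbit segments of lengths $b_k$ and $(m-1)b_k$.

Suppose that this last supremum is not $o(t_k)$. Then there are $c>0$ and pairs $u_k,v_k$ with $\Delta(u_kv_k)\ge ct_k$, for $k$ in an infinite set. Thin out this set until the intervals $J_k=[t_k,t_k+mb_k)$ are disjoint. Place $u_kv_k$ on $J_k$, and continue the orbit of $v_k$ until the next interval begins. Use any orbit segment before the first interval. The result is a $\mathbf t$-orbit $y$, because $u_k$ starts at time $t_k$ and $v_k$ at time $t_{k+1}$. Let $z$ trace $y$. Since $J_k\subset[0,(1+mC)t_k)$, inequality (\ref{restrict}) gives
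\[
\Delta(u_kv_k)\le E\big(y_{J_k},\orb(z)_{J_k}\big)=o(t_k).
\]
This is a contradiction, and (\ref{omega}) follows by induction on $m$.

Now fix $p\ge1$. For large $k$ we have $b_{k-p}\le2^{1-p}t_k\le b_k\le C^{p+1}b_{k-p}$. Cut $[t_k,t_{k+1})$ into pieces of length $b_{k-p}$, except that the last piece has length in $[b_{k-p},2b_{k-p})$. Let $u$ be a sequence indexed by $[t_k,t_{k+1})$ which is an orbit segment on each piece. It is an initial part of a concatenation of $C^{p+1}$ orbit segments of length $b_{k-p}$. By (\ref{restrict}) and (\ref{omega}),
\[
\Delta(u)\le2\,\omega_{C^{p+1}}(k-p)=o(t_k).
\]
This bound remains $o(t_k)$ if we let $p=p(k)\le k/2$ tend to infinity slowly enough. Let $\mathbf s$ list $0$ and the endpoints of the resulting pieces. The pieces in $[t_k,t_{k+1})$ have lengths between $t_{k-p(k)}$ and $2^{2-p(k)}t_k$, so $\mathbf s$ has the required growth.

Given an $\mathbf s$-orbit, replace it on each $[t_k,t_{k+1})$ by an orbit segment at edit distance $o(t_k)$. By (\ref{blocks}), it is equivalent to a $\mathbf t$-orbit. Hence it is traced.
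\end{proof}

\subsection{Construction of the sets $\mathcal S_i$}
Fix $\mathbf s$ as in lemma \ref{lem:sub}. Put $\ell_i=s_{i+1}-s_i$ and $\ell_i^*=\max_{i'\le i}\ell_{i'}$, so that $\ell_i^*=o(s_i)$.

Fix $\mu\in\M$ and a finite Borel partition $\xi$ with $\mu(\partial\xi)=0$, and write $h=h_\mu(f,\xi)$. The supremum of $h$ over such partitions is $h_\mu$ \cite[Theorem 8.3]{Wa}. So it is enough to prove that $P_{G_\mu}(\psi)\ge h+\int\psi\,d\mu$. The \emph{name} of a sequence of points is the sequence of cells of $\xi$ which contain them.

Let $\mu=\int\nu\,d\tau(\nu)$ be the ergodic decomposition. Then $h=\int h_\nu(f,\xi)\,d\tau(\nu)$ \cite[Theorem 8.4]{Wa}. By the strong law of large numbers, there are ergodic measures $\nu_1,\nu_2,\dots$ such that
\begin{equation}\label{lln}
\frac1p\sum_{j=1}^p\nu_j\to\mu,\qquad\frac1p\sum_{j=1}^ph_{\nu_j}(f,\xi)\to h.
\end{equation}
The Birkhoff and Shannon--McMillan--Breiman theorems give numbers $L_p$ with the following property. For $j\le p$ and $\ell\ge L_p$, there is a non-empty finite set $\mathcal S\subset X$, whose orbit segments of length $\ell$ have distinct names, such that
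\begin{equation}\label{typical}
\log\#\mathcal S\ge\ell\big(h_{\nu_j}(f,\xi)-1/p\big),\qquad\|\delta_{x,\ell}-\nu_j\|\le1/p\quad\text{for all }x\in\mathcal S.
\end{equation}

Choose a non-decreasing sequence of positive integers $p(i)\to\infty$ which grows so slowly that $p(i)^2\ell_i^*=o(s_i)$, and $\ell_i\ge L_{p(i)}$ for all large $i$. The blocks $[s_i,s_{i+1})$ with $p(i)=p$ form the $p$th \emph{stage}. Go through the blocks of this stage in order. Assign each to an index $j(i)\in\{1,\dots,p\}$ which has so far received the least total length in this stage.

At every moment up to time $s_i$, the lengths received by two indices within one stage differ by at most $\ell_i^*$. So within stage $p$, each index has received its equal share up to an error of at most $\ell_i^*$. The sum of these errors over all indices and stages is at most $p(i)^2\ell_i^*=o(s_i)$. Together with (\ref{lln}), this gives
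\begin{equation}\label{balance}
\frac1{s_k}\sum_{i<k}\ell_i\,\nu_{j(i)}\to\mu,\qquad\frac1{s_k}\sum_{i<k}\ell_i\,h_{\nu_{j(i)}}(f,\xi)\to h.
\end{equation}
Let $\mathcal S_i$ satisfy (\ref{typical}) with $\ell=\ell_i$, $j=j(i)$ and $p=p(i)$. For the finitely many $i$ with $\ell_i<L_{p(i)}$, let $\mathcal S_i$ be a single point.

\subsection{Lower bound on $P_{G_\mu}(\psi)$}
Let $\Omega=\prod_i\mathcal S_i$, and let $\mathbb P$ be the product of the uniform probability measures. For $\omega\in\Omega$, let $y(\omega)$ be the $\mathbf s$-orbit whose term at time $s_i$ is $\omega_i$. Choose a point $z(\omega)$ which traces it.

By (\ref{typical}), (\ref{balance}) and $s_{i+1}/s_i\to1$, the empirical measures of $y(\omega)$ converge to $\mu$. Hence $z(\omega)\in G_\mu$.

Fix $\gamma>0$. The name of $y(\omega)_{[0,n)}$ determines every $\omega_i$ with $s_{i+1}\le n$. So for all large $n$ and every $w\in\xi^n$,
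\begin{equation}\label{mass}
\mathbb P\big\{\omega:y(\omega)_{[0,n)}\text{ has name }w\big\}\le\prod_{s_{i+1}\le n}(\#\mathcal S_i)^{-1}\le e^{-n(h-\gamma)}.
\end{equation}
Choose $\eta>0$ so small that, for all $n$ and $m=\lfloor2\eta n\rfloor$,
\begin{equation}\label{count}
\binom nm^2(\#\xi)^m\le e^{\gamma n}.
\end{equation}
Let $F$ be the closed set of points at distance at most $2\epsilon_0$ from two different cells of $\xi$. Since $\mu(\partial\xi)=0$, we can choose $\epsilon_0\in(0,1)$ so that $\mu(F)<\eta$. Let $\Omega_N$ be the set of $\omega$ such that, for all $n\ge N$,
\begin{gather*}
E\big(\orb(z(\omega))_{[0,n)},y(\omega)_{[0,n)}\big)\le\eta\epsilon_0n,\qquad\#\{i<n:y(\omega)_i\in F\}\le\eta n,\\
S_n\psi(z(\omega))\ge n\Big(\int\psi\,d\mu-\gamma\Big).
\end{gather*}
These sets increase to $\Omega$. So for some $N$, the set $\Omega_N$ has outer measure $c>0$ and (\ref{mass}) holds for all $n\ge N$. We use outer measure because $z(\omega)$ was not chosen measurably.

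Let $\epsilon\le\epsilon_0$ and $n\ge N$. Suppose that $\omega\in\Omega_N$ and $z(\omega)\in B_n(x,\epsilon)$. Take an optimal matching of $y(\omega)_{[0,n)}$ with $\orb(z(\omega))_{[0,n)}$. At most $\eta n$ terms of the first sequence are deleted or are matched at distance greater than $\epsilon_0$, and at most $\eta n$ lie in $F$. Each remaining term is within $2\epsilon_0$ of the corresponding point of $\orb(x)$, so it lies in the same cell.

Thus the names of $y(\omega)_{[0,n)}$ and $\orb(x)_{[0,n)}$ have a common subsequence of length $n-m$. By (\ref{count}), there are at most $e^{\gamma n}$ possibilities for the first name. By (\ref{mass}), the set $\{\omega\in\Omega_N:z(\omega)\in B_n(x,\epsilon)\}$ has outer measure at most $e^{-n(h-2\gamma)}$.

Now cover $G_\mu$ by balls $B_{n_i}(x_i,\epsilon)$ with $n_i\ge N$, and discard those which miss $z(\Omega_N)$. With $s=h+\int\psi\,d\mu-3\gamma$, we obtain
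\[
\sum_i\exp\Big(-sn_i+\sup_{B_{n_i}(x_i,\epsilon)}S_{n_i}\psi\Big)\ge\sum_ie^{-n_i(h-2\gamma)}\ge c.
\]
Hence $P_{G_\mu}(\psi,\epsilon)\ge s$ for all $\epsilon\le\epsilon_0$. As $\gamma$ was arbitrary, this proves the second inequality in (\ref{two}), and with it theorem \ref{thm:main}.

\section{Application to maps which glue two orbit segments}\label{sec4}

\begin{definition}
The map $f$ has \emph{transition bound} $g$ at scale $\epsilon$ if, for all $x,x'\in X$ and $n\ge1$, there are $z\in X$ and an integer $0\le a\le g(n)$ such that $d_n(z,x)\le\epsilon$ and $d_n(f^{n+a}z,x')\le\epsilon$.
\end{definition}

By an expansive map we mean either an expansive homeomorphism or a positively expansive continuous map. A number $c>0$ is an \emph{expansivity constant} if $x=y$ whenever $d(f^ix,f^iy)\le c$ for all $i\in\mathbb Z$, respectively all $i\in\N$.

\begin{theorem}\label{thm:two}
Let $f$ be expansive with expansivity constant $3\epsilon$. Suppose that $f$ has a transition bound $g(n)=o(n)$ at scale $\epsilon$. Then $f$ has dyadic specification, so the conclusions of theorem \ref{thm:main} hold. In particular, they hold for every subshift in which any two words $u,v$ of length $n$ occur in a word $uwv$ with $|w|\le g(n)=o(n)$.
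\end{theorem}

\begin{proof}
By compactness, for each $\delta>0$ there is $L(\delta)$ such that $d(x,y)\le\delta$ whenever $d(f^ix,f^iy)\le3\epsilon$ for all $|i|\le L(\delta)$. In the positively expansive case, only $i\ge0$ is needed. Let $W_k=[-2^k,2^k)$ for a homeomorphism, and $W_k=[0,2^k)$ in the positively expansive case.

Let $y$ be a dyadic orbit and put $x_k=y_{2^k}$. Fix $k_0$ with $2^{k_0}>L(\epsilon)$, and let $z_{k_0}$ be any point. For $k>k_0$, the transition bound provides $z_k$ and $a_k\le g(\#W_k)=o(2^k)$ such that
\[
d(f^iz_k,f^iz_{k-1})\le\epsilon\quad(i\in W_k),\qquad d_{2^k}(f^{2^k+a_k}z_k,x_k)\le\epsilon.
\]
We claim that for $l\ge k\ge k_0$,
\[
d(f^iz_l,f^iz_k)\le2\epsilon\qquad(i\in W_{k+1}).
\]
Fix $l$ and use downward induction on $k$. The case $k=l$ is trivial. If the claim holds for some $k>k_0$, then expansivity improves the bound to $\epsilon$ on $W_k$. The triangle inequality then gives the claim for $k-1$.

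Let $z$ be a limit point of the $z_l$. Then $d(f^{2^k+a_k+i}z,f^ix_k)\le3\epsilon$ for $0\le i<2^k-a_k$. This distance is at most $\delta$ for all but $2L(\delta)$ of these $i$. So on $[2^k,2^{k+1})$, the edit distance between $\orb(z)$ and $y$ is at most $2a_k+4L(\delta)+2^k\delta$. Since $\delta$ is arbitrary, (\ref{blocks}) shows that $z$ traces $y$.

For a subshift, the condition on words gives the transition bound $g(n+L)+L$ at any given scale, for a suitable constant $L$.
\end{proof}

The next result shows that theorems \ref{thm:main} and \ref{thm:two} impose no restriction on the invariant measures. The construction is modelled on bounded density shifts \cite{St,GH}.

\begin{theorem}\label{thm:embed}
Let $T$ be a continuous surjection of a compact metric space $Y$. Then $(Y,T)$ embeds in a topologically mixing system $(X,f)$ with dyadic specification, all of whose invariant measures are carried by $Y$. If $Y$ is a one-sided subshift, then $X$ can be taken to be a subshift in which two words of length $n$ can be joined with a gap $O(n/\log n)$.
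\end{theorem}

\begin{proof}
The function $N(t)=3t/\log(t+9)$ is increasing and concave on $[0,\infty)$. It satisfies $N(1)>1$ and $N'(t)\ge1/\log(t+9)$. For $a,b\le n$, concavity gives
\[
N(a)+N(b)-N(a+b)\le2N\big(\tfrac{a+b}2\big)-N(a+b)=O(n/\log^2n).
\]
So there are positive integers $g(n)=O(n/\log n)$ such that
\begin{equation}\label{N}
N(a)+N(b)+1\le N(a+b+g(n))\qquad(0\le a,b\le n).
\end{equation}
A \emph{jump} of a sequence $(y_i)$ in $Y$ is an index $i\ge1$ with $y_i\ne Ty_{i-1}$. Call a finite or infinite sequence \emph{admissible} if, for each $n$, any $n$ consecutive indices include at most $N(n)$ jumps. Let $X\subset Y^{\N}$ be the compact set of admissible sequences, and let $f$ be the shift. The sequences without jumps form a copy of $(Y,T)$. Jumps have density zero in every point of $X$, so this copy carries every invariant measure.

Let $u,v$ be admissible of length $n$. Continue $u$ forwards and $v$ backwards, each by at least $g(n)$ steps without jumps, and concatenate the results. This creates at most one new jump. Consider an interval which contains the new jump and at least one other. It has $a$ indices in $u$, $b$ indices in $v$, and at least $g(n)$ further indices. By (\ref{N}), the concatenation is admissible. A finite admissible sequence extends to a point of $X$, so $f$ is mixing.

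Given a dyadic orbit in $X$, the zeroth coordinates of its terms on $[2^k,2^{k+1})$ form an admissible sequence $v_k$. We define $z\in X$ inductively. Having chosen $z_{[0,2^k)}$, join it to $v_k$ with a gap of length $2g(2^k)$, and keep the first $2^{k+1}$ terms. By (\ref{blocks}), $z$ traces the dyadic orbit.

If $Y$ is a one-sided subshift, replace each $y_i$ by its zeroth symbol. The resulting factor of $X$ is a subshift containing $Y$, and it has the stated properties.
\end{proof}

By \cite{Do}, every metrisable Choquet simplex therefore occurs as $\M$ for a map with dyadic specification. For a concrete example, let $Y$ be the disjoint union of two full shifts, on $2$ and $3$ symbols. Let $\varphi$ be the indicator function of the event that the zeroth symbol lies in the second alphabet. Every ergodic measure on $X$ gives $\varphi$ integral $0$ or $1$. Nevertheless, $X(\varphi,\alpha)$ has entropy $(1-\alpha)\log2+\alpha\log3$ for every $\alpha\in[0,1]$.

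\section{Sharpness of the hypotheses}\label{sec5}
The first two examples come from one family of subshifts on the alphabet $\{0,1\}$. An \emph{$r$-run} is an occurrence of $0^r$ or $1^r$, and a \emph{window} is an interval of positions. Suppose that $n_j\to\infty$, $2r_j\le n_j$ and $\inf_jr_j/n_j>0$. Let $X$ be the one-sided or two-sided subshift defined by the conditions
\begin{equation}\label{runs}
\text{every window of length $n_j$ contains an $r_j$-run}\qquad(j\ge1).
\end{equation}
Let $\varphi(x)=x_0$. If $x\in X(\varphi,\alpha)$, then the sum of the symbols in an $r_j$-run inside $[0,n_j)$ is $\alpha r_j+o(n_j)$. This sum is also $0$ or $r_j$. So $X(\varphi,\alpha)$ is empty for $0<\alpha<1$. Since $X$ contains both constant sequences, every such $\alpha$ is the integral of $\varphi$ for some invariant measure. Thus \emph{formula (\ref{main}) fails for $X$}.

\subsection{The length of the gaps}

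\begin{theorem}\label{thm:gap}
Let $g$ be non-decreasing with $\limsup_ng(n)/n>0$. There is a mixing subshift for which (\ref{main}) fails, and in which any two words of length $n$ can be joined by a word of any given length $G\ge g(n)$.
\end{theorem}

\begin{proof}
Choose $0<c\le1/4$ and $m_j\to\infty$ such that $r_j=\lfloor cm_j\rfloor\ge1$ and $g(m_j)\ge2r_j$. Let $X$ be the two-sided subshift (\ref{runs}) with $n_j=3m_j$.

Take a point of $X$, and overwrite everything to the left or right of some position by the symbol at that position. This destroys no run. So a word $u$ of $X$, extended by repeating its first and last symbols forever, gives a point $\tilde u\in X$.

Let $u,v$ be words of length $n$, placed with a gap of length $G\ge g(n)$ between them. Cut the gap in the middle. Let $x$ agree with $\tilde u$ to the left of the cut and with $\tilde v$ to the right. We need only check (\ref{runs}) for windows which cross the cut.

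If $G\ge2r_j$, such a window contains an $r_j$-run adjacent to the cut. If $G<2r_j$, then $g(n)<g(m_j)$, so $n<m_j$. In this case, the window has at least $3m_j-2n-G>2r_j$ positions in the two constant tails of $x$, and it again contains an $r_j$-run. Hence $x\in X$.
\end{proof}

\subsection{The number of segments}

\begin{theorem}\label{thm:times}
Let $\mathbf t$ be a sequence of positive integers with $t_{k+1}\ge2t_k$.
\begin{enumerate}
\item If $t_{k+1}/t_k$ is bounded, then every continuous map for which all $\mathbf t$-orbits are traced has dyadic specification, and so satisfies (\ref{main}).
\item If $t_{k+1}/t_k$ is unbounded, then there is a one-sided subshift for which all $\mathbf t$-orbits are traced and (\ref{main}) fails.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $\mathbf s$ from lemma \ref{lem:sub}. Given a dyadic orbit, replace it on each $[s_i,s_{i+1})$ by the orbit of its term at time $s_i$. Only the blocks which contain a power of $2$ change, and their union has density zero. So the dyadic orbit is equivalent to an $\mathbf s$-orbit, and it is traced.

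(2) Choose $k_1<k_2<\cdots$ so that the ratios $t_{k_j+1}/t_{k_j}$ are at least $100$ and tend to infinity. Put
\[
r_j=\big\lfloor(t_{k_j}t_{k_j+1})^{1/2}\big\rfloor,\qquad n_j=4r_j,\qquad T_j=2t_{k_j}.
\]
Then $2T_j\le r_j\le t_{k_j+1}/10$. Also $T_j=o(r_j)$ and $r_j=o(t_{k_j+1})$. Let $X$ be the one-sided subshift (\ref{runs}).

To \emph{flatten} a sequence $w$ at $c$ with radius $\rho$ is to overwrite $[c-\rho,c)$ by the symbol $w_{c-\rho}$, and $[c,c+\rho]$ by the symbol $w_{c+\rho}$. This preserves every run which does not contain both $c-1$ and $c$. If $\rho\ge r_j$, then afterwards every window of length $n_j$ which contains $c-1$ and $c$ contains an $r_j$-run. In particular, flattening with radius at least $r_j$ never spoils condition (\ref{runs}) for a window of length $n_j$.

Let $y$ be a $\mathbf t$-orbit and let $w_i$ be the zeroth symbol of $y_i$. Then $w$ satisfies (\ref{runs}) in every window which contains no pair $t_k-1,t_k$. We modify $w$ in two steps.

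First, for each $j$ and each $k$ with $k_j<k\le k_{j+1}$, flatten at $t_k$ with radius $r_j$. The flattenings with $k\le k_j$ take place inside $[0,T_j)$, and those with $k>k_j$ have radius at least $r_j$. So now every window of length $n_j$ inside $[T_j,\infty)$ contains an $r_j$-run.

Second, we treat $j=1,2,\dots$ in turn, and arrange that $[T_j,n_j)$ contains an $r_j$-run. This takes care of the windows which start before $T_j$. Let $a\ge T_j$ be the first position at which an $r_j$-run starts, so that $a\le T_j+3r_j$. If $a\le3r_j$, there is nothing to do. Otherwise, flatten at $a-T_j$ with radius $T_j$. This creates an $r_j$-run starting at $a-T_j\in[T_j,3r_j]$. It spoils nothing achieved before:
\begin{itemize}
\item for smaller indices, because $T_j\ge r_{j-1}$;
\item for the index $j$, because no position from $a$ onwards changes;
\item for larger indices, because $a<T_{j+1}$.
\end{itemize}

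In the limit we obtain a point $z\in X$. We have changed $o(t_k)$ symbols near each $t_k$, and $o(r_j)$ symbols in each $[2r_j,4r_j]$. Both $(t_k)$ and $(r_j)$ grow at least geometrically, so the changes have density zero. Hence, for each $L$, the first $L$ symbols of $f^iz$ and $y_i$ agree outside a set of $i$ of density zero. Thus $z$ traces $y$.
\end{proof}

\subsection{Expansivity}
Expansivity was used in theorem \ref{thm:two} to stop the errors from accumulating. It cannot be dropped.

\begin{theorem}\label{thm:nonexp}
There is a continuous map of a compact metric space which has a constant transition bound at every scale, and for which (\ref{main}) fails.
\end{theorem}

\begin{proof}
Let $\theta(L)=1+\log\log\log(L+16)$. Let $f$ be the shift on the compact set $X$ of all $x\in[-1,1]^{\N}$ such that
\begin{equation}\label{osc}
\min_{1\le i\le k}|x_{q_i}-x_{q_{i-1}}|\le2k^{-1/\theta(q_k-q_0)}\qquad\text{for all }k\ge1,\ q_0<\dots<q_k.
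\end{equation}
Let $x,x'\in X$ and $n,m\ge1$. Let $w$ consist of $x_0,\dots,x_{n-1}$, then $m$ copies of $x_{n-1}$, then $m$ copies of $x'_0$, and then $x'$. We claim that $3^{-1/\theta(m)}w\in X$.

To check (\ref{osc}), we may assume that $k\ge2$ and that $w_{q_i}\ne w_{q_{i-1}}$ for all $i$. Cut $w$ between the two constant stretches. The $q_i$ on one side of the cut give a pattern of values which also occurs in $x$ or in $x'$, with no greater span. If all the $q_i$ are on one side, this proves (\ref{osc}). Otherwise $L=q_k-q_0\ge m$, and one side contains at least $k/3$ of the $k$ steps. The minimum for $w$ is then at most
\[
2(k/3)^{-1/\theta(L)}\le3^{1/\theta(m)}\cdot2k^{-1/\theta(L)}.
\]
This proves the claim. Since $3^{-1/\theta(m)}\to1$ as $m\to\infty$, the map $f$ has a constant transition bound at every scale.

Let $\varphi(x)=x_0$ and $\psi(x)=x_0^2$. The constant sequences $\pm1$ belong to $X$, so the right side of (\ref{main}) is at least $1$ when $\alpha=0$. We show that the left side is at most $0$.

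Fix $a\in(0,1)$ and $x\in X$. Put $q_0=0$, and let $q_{i+1}$ be the first $q>q_i$ with $|x_q-x_{q_i}|>a$. By (\ref{osc}), the number of $q_i\le L$ is at most $1+(2/a)^{\theta(L)}=o(\log L)$. These times, and approximate values of $x$ at them, determine $x_{[0,L)}$ within $2a$. So $f$ has zero topological entropy.

The same bound shows that either there are finitely many $q_i$, or $q_{i+1}/q_i$ is unbounded. So for arbitrarily large $n$, the sequence $x$ stays within $a$ of a constant $c_n\in[-1,1]$ on $[an,n)$. If $x\in X(\varphi,0)$, then $|c_n|\le4a$ for large $n$ of this kind, and so $S_n\psi(x)\le(a+25a^2)n$. Therefore $\liminf_n S_n\psi/n=0$ on $X(\varphi,0)$.

Fix $\gamma,\epsilon>0$. For each $n$, cover $X$ by $e^{o(n)}$ balls $B_n(x,\epsilon)$, and keep those which contain a point with $S_n\psi\le\gamma n$. For every $N$, the balls kept with $n\ge N$ cover $X(\varphi,0)$. Hence $P_{X(\varphi,0)}(\psi,\epsilon)\le\gamma+\Var(\psi,2\epsilon)$, and so $P_{X(\varphi,0)}(\psi)\le0$.
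\end{proof}

\subsection{There is no Borel criterion}
Give the set of subshifts of $\{0,1\}^{\N}$ the Hausdorff metric. A condition on the language which quantifies only over words, integers and rational tolerances defines a Borel set. Specification and the existence of gaps $o(n)$ are conditions of this kind. The next theorem shows that no such condition is equivalent to (\ref{main}). For related non-Borel phenomena, concerning the measures which have generic points, see \cite{GP}.

\begin{theorem}\label{thm:borel}
The set of subshifts of $\{0,1\}^{\N}$ for which (\ref{main}) holds for all $\varphi,\psi$ and $\alpha$ is not Borel.
\end{theorem}

\begin{proof}
Let $c(w)$ be the number of changes of symbol in a word $w$. For a tree $T\subset\N^{<\N}$, define a subshift $X_T$ by forbidding $w$ in each of two cases:
\begin{enumerate}
\item $c(w)>4\sqrt{|w|}$;
\item for some $k\ge1$, the word $w$ has non-empty prefixes $w_1,\dots,w_k$ with $c(w_j)>2^j\log_2|w_j|$ for all $j$, and $T$ has no node $(b_1,\dots,b_k)$ with $b_j\le|w_j|$ for all $j$.
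\end{enumerate}
The set $\{(T,x):x\in X_T\}$ is closed. So $T\mapsto X_T$ is upper semicontinuous, and hence Borel. The trees with an infinite branch do not form a Borel set \cite[Theorem 27.1]{Ke}. It therefore suffices to show that $X_T$ satisfies (\ref{main}) exactly when $T$ has an infinite branch. By (1), the ergodic measures of $X_T$ are the point masses at the two constant sequences.

Suppose that (\ref{main}) holds. Then some $x\in X_T$ has frequency of ones equal to $1/2$. The ratios of its successive times of change tend to $1$, so $c(x_{[0,n)})/\log n\to\infty$. For each $j$, choose $n_j$ with $c(x_{[0,n_j)})>2^j\log_2n_j$. By (2), $T$ has nodes $(b_1,\dots,b_k)$ of every length with $b_j\le n_j$. K\"onig's lemma gives an infinite branch.

Conversely, let $(b_j)_{j\ge1}$ be an infinite branch. Choose integers $p_k\to\infty$ such that
\[
p_0=0,\qquad p_{k+1}-p_k\in\{0,1\},\qquad p_k\le k/2,\qquad p_k<j\ \text{ whenever }2^k<b_j.
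\]
Divide each $[2^k,2^{k+1})$ into $2^{p_k}$ equal blocks. The block lengths are non-decreasing. So if $x$ is constant on each block, every word $w$ of length $n$ in $x$ satisfies
\[
c(w)\le\sum_{2^k<n}2^{p_k}.
\]
This is at most $4\sqrt n$, and it is at most $2^j\log_2n$ when $n<b_j$. Hence $x\in X_T$.

The blocks near time $n$ have length $o(n)$. Given $\beta\in[0,1]$, fill each block with ones if the frequency of ones so far is below $\beta$, and with zeros otherwise. The resulting point has frequency $\beta$. An invariant measure of $X_T$ is determined by its frequency of ones, so every invariant measure $\mu$ has a generic point $x$. Since $h_\mu=0$ and $P_{\{x\}}(\psi)=\int\psi\,d\mu$, we obtain the lower bound in (\ref{main}). The upper bound is given by \S\ref{upper}.
\end{proof}

\end{document}
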